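\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rec}{rec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{inner}{Theorem}
\newenvironment{restate}[1]{\renewcommand\theinner{#1}\inner}{\endinner}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title{Non-Normal Base Change for Cohomological Cusp Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

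\begin{document}
\maketitle

\begin{abstract}
We prove base change for cohomological cusp forms on $\GL(n)$, over an arbitrary number field, along non-normal extensions whose Galois closure is solvable and has no small prime factors in its relative degree. We deduce analytic properties of Artin twists and a Sato-Tate theorem in Chebotarev classes, and we show that our bound on the primes is the limit of the local argument.
\end{abstract}

\section{Introduction}

Let $\pi$ be a cuspidal automorphic representation of $\GL_n$ over a number field $F$. At almost every prime $v$ it has Satake parameters $\alpha_{v,1},\dots,\alpha_{v,n}$. If $L/F$ is a finite extension and $w$ is a prime of $L$ with residue degree $f$ over $v$, we can form the numbers
\[\alpha_{v,1}^f,\ \dots,\ \alpha_{v,n}^f.\]
Langlands' base change conjecture says that these are the Satake parameters of an automorphic representation over $L$. For cyclic extensions of prime degree, and hence for solvable Galois extensions, this was proven in \cite{La} for $n=2$ and in \cite{AC} for all $n$. The image and fibres of solvable Galois base change were determined in \cite{LR}, \cite{Ra} and \cite{CR}.

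Much less is known when $L/F$ is not normal, even if its Galois closure $K$ is solvable. Over a general $F$, the results we know of are confined to low rank and low degree: \cite{JPSS} treats cubic extensions, and \cite{Wa} treats quartic extensions with group $A_4$. The natural approach is to go up to $K$ and then descend to $L$, but descent determines the Satake parameters at non-split primes only up to roots of unity. When all the fields are totally real or CM and $\pi$ is cohomological, Galois representations remove this ambiguity, as in \cite{Ha}, \cite{Ta} and \cite{ACC}. For classical modular forms and totally real $L$, modularity lifting even handles nonsolvable extensions \cite{Di}. Over other fields the Galois representations have not been constructed. In this paper we replace them by the action of $\Aut(\C)$ on cohomological cusp forms, which exists over every number field.

Write $\Q(\pi)$ for the field of rationality of a cohomological $\pi$, and call a prime $m$ \emph{good} for $\pi$ if
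\[[\Q(\pi)(\mu_m):\Q(\pi)]>n.\]
Every prime $m>n[\Q(\pi):\Q]+1$ is good. Our main result is the following.

\begin{restate}{3.7}
Let $F$ be any number field and $\pi$ a cohomological cuspidal representation of $\GL_n(\A_F)$. Let $K/F$ be a solvable Galois extension, and let $F\subseteq L\subseteq K$. If every prime factor of $[K:L]$ is good for $\pi$, then $\pi$ has a base change to $L$, compatible with the local Langlands correspondence at every place.
\end{restate}

There is no self-duality or local hypothesis. For each $\pi$, the theorem covers non-normal extensions of arbitrarily large prime degree. It comes from a descent theorem, Theorem 3.6, which also shows that modularity of elliptic curves over arbitrary number fields descends along Galois extensions of degree prime to $6$.

We do not prove the conjecture when $[K:L]$ has a prime factor that is not good, and $2$ is never good. For elliptic curves, however, a variant of the argument handles all odd degrees outside a set of primes of density zero, which is enough for equidistribution. We give two applications.

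\begin{restate}{4.1}
Let $F$ be any number field and $\pi$ a cohomological cuspidal representation of $\GL_n(\A_F)$, with $n\geq2$. Let $\rho$ be an Artin representation of $F$ such that every prime dividing the order of its image is good for $\pi$. Then the unitarily normalized $L$-function $\Lambda(s,\pi\otimes\rho)$ is meromorphic, satisfies the expected functional equation, and has no zeros or poles on $\Re s\geq1$. It is entire if $\rho$ is monomial.
\end{restate}

\begin{restate}{4.2}
Let $E$ be an elliptic curve without CM over a totally real or CM field $F$. Let $K/F$ be a solvable Galois extension and $C\subseteq\Gal(K/F)$ a conjugacy class of elements of odd order. Then the Frobenius angles of $E$ at the primes with $\Frob_v\in C$ follow the Sato-Tate law.
\end{restate}

Joint distributions of this kind were studied over $\Q$ in \cite{MM} and over totally real fields in \cite{Wo}, under various hypotheses on the extension. Here $F$ may be imaginary and $K$ need not be a CM field.

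Section 2 states the conjecture precisely and collects the theorems we quote. Section 3 proves descent and base change, and Section 4 proves the two applications. The appendix in Section 5 shows why the local argument stops at the good primes.

\section{Setup}

\subsection{The Conjecture}

For a place $v$ of a number field, $\rec$ denotes the local Langlands correspondence for $\GL_n$ in its unitary normalization. At finite places it takes values in Frobenius-semisimple Weil-Deligne representations \cite{HT}, \cite{He1}. We write $q_v$ for the norm of a finite place $v$.

An \emph{isobaric} representation is a sum $\pi_1\boxplus\dots\boxplus\pi_s$ of cuspidal representations, which need not be unitary. Its parameter at $v$ is $\bigoplus_i\rec(\pi_{i,v})$. We identify characters of Galois groups with Hecke characters of finite order.

\begin{defn}
Let $\pi$ be an isobaric representation of $\GL_n(\A_F)$ and $L/F$ a finite extension. A \emph{base change} of $\pi$ to $L$ is an isobaric representation $\pi_L$ of $\GL_n(\A_L)$ with
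\[\rec(\pi_{L,w})\simeq\rec(\pi_v)|_{W_{L_w}}\]
for all places $w\mid v$.
\end{defn}

\begin{conj}[Langlands]
Every cuspidal representation of $\GL_n(\A_F)$ has a base change to every finite extension of $F$.
\end{conj}

Twisting by a power of $|\det|$ does not affect the conjecture. We use this freedom to normalize cohomological representations so that their Satake parameters behave like eigenvalues of Frobenius on a motive.

\begin{defn}
An isobaric representation $\pi$ of $\GL_n(\A_F)$ is \emph{regular} if, at each infinite place $v$,
\[\rec(\pi_v)|_{\C^\times}\simeq\bigoplus_{i=1}^n z^{a_i}\bar z^{\,b_i},\]
where the $a_i$ are distinct integers and the $b_i$ are distinct integers. By a \emph{cohomological} cuspidal representation we mean a regular one.
\end{defn}

A cuspidal $\pi$ is regular exactly when $\pi\otimes|\det|^{(n-1)/2}$ is regular algebraic in the sense of \cite{Cl}. The cuspidal summands of a regular representation are regular, and they are pairwise non-isomorphic because their exponents are distinct. If $\pi_L$ is a base change of $\pi$, then one is regular if and only if the other is.

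\subsection{Proof strategy}

The proof of Theorem 3.7 uses three known results.

\begin{thm}[{\cite[Theorem 4.4]{JS2}}]
Two isobaric representations with the same Satake parameters at almost all primes have the same cuspidal summands, up to order.
\end{thm}

\begin{thm}[{\cite[Chapter 3, Theorems 3.1, 4.2 and 5.1]{AC}}]
Let $K/L$ be a cyclic extension of number fields of prime degree $m$, and let $X$ be the character group of $\Gal(K/L)$.
\begin{enumerate}
\item Every cuspidal representation $\sigma$ over $L$ has a base change $\sigma_K$. It is cuspidal unless $\sigma\simeq\sigma\otimes\eta$ for some nontrivial $\eta\in X$.
\item Every $\Gal(K/L)$-invariant cuspidal representation $\Sigma$ over $K$ is the base change of a cuspidal $\sigma$ over $L$. The cuspidal representations with base change $\Sigma$ are the $m$ distinct twists $\sigma\otimes\eta$, $\eta\in X$.
\end{enumerate}
\end{thm}

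That the local base change of \cite{AC} is restriction of parameters is \cite[Lemma VII.2.6]{HT}.

An automorphism $\tau\in\Aut(\C)$ acts on Weil-Deligne representations by acting on matrix entries; we write $r\mapsto\tau r$.

\begin{thm}[{\cite[Th\'eor\`eme 3.13]{Cl}}]
Let $\pi$ be a regular cuspidal representation over any number field. For each $\tau\in\Aut(\C)$ there is a regular cuspidal representation $\tau\pi$ with $\rec((\tau\pi)_v)\simeq\tau\rec(\pi_v)$ at every finite $v$. The stabilizer of $\pi$ is $\Aut(\C/\Q(\pi))$ for a number field $\Q(\pi)\subset\C$.
\end{thm}

Clozel's statement concerns the finite part of $\pi\otimes|\det|^{(n-1)/2}$. It takes the form above because $\rec(\,\cdot\otimes|\det|^{(1-n)/2})$ commutes with $\Aut(\C)$ \cite[Section 7]{He2}. We let $\tau$ act on sums of regular cuspidal representations term by term. By Theorem 2.4, this action commutes with base change, and $\tau(\pi\otimes\eta)\simeq\tau\pi\otimes(\tau\circ\eta)$ for $\eta$ of finite order.

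Now suppose that $F\subseteq L\subseteq K$, that $\pi_K$ exists, and that $K/L$ is cyclic of prime degree $m$. A representation $\Pi$ over $L$ with base change $\pi_K$ has the desired Satake parameters at the primes that split in $K$. At an inert prime we know only their $m$-th powers. We will show that $\Pi$ can be chosen rational over $\Q(\pi)$, and that a rational multiset of $n$ numbers is determined by its $m$-th powers when $m$ is good.

\begin{rmk}
The plan of choosing a descent and then eliminating roots of unity at the inert primes goes back to Langlands' treatment of tetrahedral representations \cite{La}. There the roots of unity are eliminated with the symmetric square lift and a Rankin-Selberg $L$-function. Our elimination takes place at one prime at a time, so it needs no further case of functoriality, and it applies at the ramified primes too.
\end{rmk}

\section{Base change for certain $L/F$}

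\subsection{Preliminaries}

We will descend any collection of local parameters, whether or not it comes from a smaller field. Fix a number field $M\subset\C$ and an integer $n\geq1$.

\begin{defn}
Let $L$ be a number field and $S$ a finite, possibly empty, set of its places. An \emph{$M$-rational system} of rank $n$ over $L$ is a collection $\cR=(r_w)_{w\notin S}$ of $n$-dimensional local Langlands parameters such that $\tau r_w\simeq r_w$ for all finite $w\notin S$ and all $\tau\in\Aut(\C/M)$. It is \emph{regularly automorphic} if there is a regular isobaric representation $\Pi$ over $L$ with $\rec(\Pi_w)\simeq r_w$ for all $w\notin S$.
\end{defn}

If $K/L$ is finite, restricting the $r_w$ gives an $M$-rational system $\cR|_K$, indexed by the places of $K$ not above $S$.

\begin{defn}
A prime $m$ is \emph{good} for $(M,n)$ if $[M(\mu_m):M]>n$.
\end{defn}

Since $(m-1)/[M:\Q]\leq[M(\mu_m):M]\leq m-1$, every prime $m>n[M:\Q]+1$ is good, and every good prime satisfies $m>n+1$. In particular good primes are odd.

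\begin{lem}
Let $m$ be good for $(M,n)$. Let $A$ and $B$ be multisets of at most $n$ nonzero algebraic numbers, each stable under $\Gal(\overline M/M)$. If the multisets $\{\alpha^m:\alpha\in A\}$ and $\{\beta^m:\beta\in B\}$ are equal, then $A=B$.
\end{lem}

\begin{proof}
Let $\gamma$ be one of the $m$-th powers, with multiplicity $r$, and put $d=[M(\gamma):M]$. Each conjugate of $\gamma$ also has multiplicity $r$, so $rd\leq n$. Let $A_\gamma$ and $B_\gamma$ be the sub-multisets of elements with $m$-th power $\gamma$. Both have size $r$ and are stable under $\Gal(\overline M/M(\gamma))$.

The product $P$ of the elements of $A_\gamma$ lies in $M(\gamma)$ and satisfies $P^m=\gamma^r$. As $r\leq n<m$, there are integers $a,b$ with $ar+bm=1$. Then $\gamma_0=P^a\gamma^b$ lies in $M(\gamma)$ and $\gamma_0^m=\gamma$.

So $\gamma_0^{-1}A_\gamma$ and $\gamma_0^{-1}B_\gamma$ are multisets of $r$ elements of $\mu_m$, stable under $\Gal(\overline M/M(\gamma))$. The number of conjugates over $M(\gamma)$ of a nontrivial element of $\mu_m$ is
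\[[M(\gamma,\mu_m):M(\gamma)]\ \geq\ \frac{[M(\mu_m):M]}{d}\ >\ \frac nd\ \geq\ r.\]
Hence neither multiset contains a nontrivial element, and $A_\gamma$ and $B_\gamma$ both consist of $r$ copies of $\gamma_0$. This holds for every $\gamma$, so $A=B$.
\end{proof}

\begin{lem}
Let $m$ be good for $(M,n)$, and let $k'/k$ be a Galois extension of nonarchimedean local fields of degree $1$ or $m$. Let $r$ and $r'$ be $n$-dimensional Frobenius-semisimple Weil-Deligne representations of $W_k$ whose isomorphism classes are fixed by $\Aut(\C/M)$. If $r|_{W_{k'}}\simeq r'|_{W_{k'}}$, then $r\simeq r'$.
\end{lem}

\begin{proof}
Let $N$ and $N'$ be the monodromy operators, and for $j\geq0$ put $V_j=\ker N^j$ and $V_j'=\ker (N')^j$. These are semisimple representations of $W_k$ of dimension at most $n$. Their isomorphism classes are fixed by $\Aut(\C/M)$, and $V_j|_{W_{k'}}\simeq V'_j|_{W_{k'}}$.

Let $g\in W_k$. Its characteristic polynomials on $V_j$ and $V_j'$ have coefficients in $M$. Since $g^m\in W_{k'}$, the two multisets of eigenvalues have the same $m$-th powers, so they are equal by Lemma 3.3. Thus $V_j$ and $V'_j$ have the same character, and they are isomorphic.

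These representations determine $r$. Indeed, write $r=\bigoplus_{i\geq1}\rho_i\otimes\mathrm{Sp}(i)$, with $\rho_i$ a semisimple representation of $W_k$ and $\mathrm{Sp}(i)$ the $i$-dimensional special representation, normalized so that $W_k$ acts trivially on the kernel of its monodromy operator. Then $V_j/V_{j-1}$ is the twist of $\bigoplus_{i\geq j}\rho_i$ by a character depending only on $j$. This recovers every $\rho_i$.
\end{proof}

\subsection{Descent}

To apply Lemma 3.4 we need a descent that is rational over $M$ itself. We have to allow non-cuspidal representations here, since base change need not preserve cuspidality.

\begin{lem}
Let $K/L$ be cyclic of prime degree $m$, with $m$ good for $(M,n)$. Let $\cR$ be an $M$-rational system of rank $n$ over $L$, and suppose that $\cR|_K$ is regularly automorphic, with associated representation $\Sigma$. Then there is a regular isobaric representation $\Pi$ over $L$ such that $\Pi_K\simeq\Sigma$ and $\tau\Pi\simeq\Pi$ for all $\tau\in\Aut(\C/M)$.
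\end{lem}

\begin{proof}
Put $\Gamma=\Aut(\C/M)$, and write $\Sigma=\Sigma_1\boxplus\dots\boxplus\Sigma_s$ with the $\Sigma_i$ cuspidal and pairwise non-isomorphic. Almost all Satake parameters of $\Sigma$ come from $\cR$. So by Theorem 2.4, both $\Gal(K/L)$ and $\Gamma$ permute the $\Sigma_i$. Since $s\leq n<m$, the group $\Gal(K/L)$ fixes each of them.

Let $D_i$ be the set of cuspidal representations over $L$ with base change $\Sigma_i$. By Theorem 2.5 it is a torsor under the character group $X$ of $\Gal(K/L)$. Its members are regular. Let
\[D=\{\sigma_1\boxplus\dots\boxplus\sigma_s:\ \sigma_i\in D_i\}.\]
The $D_i$ are disjoint, so $D$ is in bijection with $\prod_iD_i$, and it is an affine space under the $\F_m$-vector space $X^s$. Every member of $D$ is regular and has base change $\Sigma$.

If $\tau\in\Gamma$ sends $\Sigma_i$ to $\Sigma_j$, then it sends $D_i$ to $D_j$, and $\tau(\sigma\otimes\eta)=\tau\sigma\otimes(\tau\circ\eta)$. Hence $\Gamma$ acts on $D$ through a finite group $\overline\Gamma$ of affine transformations. We must find a fixed point.

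We claim that $\overline\Gamma$ has exponent dividing $e=n!\,(m-1)$. Let $\tau\in\Gamma$ and $\Pi\in D$, and let $w\notin S$ be a finite place at which $\Pi$ and $K/L$ are unramified. Then $r_w$ is unramified, because its restriction to an unramified extension is. The automorphism $\tau$ permutes the eigenvalues of Frobenius in $r_w$, so $\tau^e$ fixes each of them. It also fixes $\mu_m$ pointwise. Every Satake parameter of $\Pi_w$ has the same $m$-th power as one of these eigenvalues, so it is the product of that eigenvalue with an element of $\mu_m$, and it is fixed by $\tau^e$. Theorem 2.4 now gives $\tau^e\Pi\simeq\Pi$, which proves the claim.

Since $m>n$, the integer $e$ is prime to $m$. By Cauchy's theorem, so is $|\overline\Gamma|$. We may therefore form the barycenter of any orbit in the affine space $D$, and this is a fixed point.
\end{proof}

\begin{thm}
Let $L$ be any number field and $\cR$ an $M$-rational system of rank $n$ over $L$. Let $K/L$ be a solvable Galois extension such that every prime factor of $[K:L]$ is good for $(M,n)$. If $\cR|_K$ is regularly automorphic, then so is $\cR$.
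\end{thm}

\begin{proof}
Choose a tower $L=L_0\subset L_1\subset\dots\subset L_t=K$ of cyclic extensions of prime degree. Each $\cR|_{L_i}$ is $M$-rational for the same field $M$. So it is enough to treat one step, and we assume that $[K:L]=m$ is a good prime.

Take $\Pi$ from Lemma 3.5, and let $w\notin S$. The parameters $\rec(\Pi_w)$ and $r_w$ have isomorphic restrictions at a place of $K$ above $w$. If $w$ is infinite, it splits in $K$ because $m$ is odd, so the two parameters are isomorphic. If $w$ is finite, both are fixed by $\Aut(\C/M)$, so they are isomorphic by Lemma 3.4.
\end{proof}

\subsection{Non-normal extensions}

\begin{thm}
Let $F$ be any number field and $\pi$ a cohomological cuspidal representation of $\GL_n(\A_F)$. Let $K/F$ be a solvable Galois extension, and let $F\subseteq L\subseteq K$. If every prime factor of $[K:L]$ is good for $(\Q(\pi),n)$, then Conjecture 2.2 holds for $\pi$ and $L/F$. The base change $\pi_L$ is regular, and it is cuspidal if $\pi_K$ is.
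\end{thm}

\begin{proof}
For every place $w$ of $L$, lying over the place $v$ of $F$, put $r_w=\rec(\pi_v)|_{W_{L_w}}$. By Theorem 2.6, $\cR=(r_w)$ is a $\Q(\pi)$-rational system over $L$, with $S$ empty.

Apply Theorem 2.5(1) to each cuspidal summand along a tower of cyclic extensions of prime degree from $F$ to $K$. This produces a regular base change $\pi_K$, so $\cR|_K$ is regularly automorphic. The extension $K/L$ is Galois and solvable, so by Theorem 3.6 the system $\cR$ is regularly automorphic. The associated representation is $\pi_L$. Its base change to $K$ is $\pi_K$, so it cannot have more than one summand if $\pi_K$ is cuspidal.
\end{proof}

\begin{rmk}
Let $m$ be good for $\pi$, and let $q\equiv1\pmod m$ be prime. The theorem applies to every extension $L/F$ of degree $q$ whose Galois closure has the nonabelian group $C_q\rtimes C_m$. Such an extension is not normal and has no intermediate fields. For instance, if $\Q(\pi)=\Q$ and $n\leq3$, we may take $q=11$ and $m=5$. Nothing is required of $[L:F]$, so the same $\pi$ also has a base change to every extension of degree $16$ with group $C_2^4\rtimes C_5$.
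\end{rmk}

\begin{rmk}
An elliptic curve over $L$ defines a $\Q$-rational system of rank $2$ at its primes of good reduction, with Frobenius polynomials $T^2-a_wT+q_w$. Call the curve modular if this system is regularly automorphic. Every prime $m\geq5$ is good for $(\Q,2)$, and groups of odd order are solvable \cite{FT}. So by Theorem 3.6, an elliptic curve over any number field that becomes modular over a Galois extension of degree prime to $6$ is already modular.
\end{rmk}

\section{Other consequences}

Brauer's induction theorem expresses an Artin twist in terms of $L$-functions over subfields that are usually not normal. Theorem 3.7 supplies automorphic representations over these subfields.

For a cuspidal $\pi$, let $\pi^u$ be its unitary twist by a real power of $|\det|$. For an Artin representation $\rho$ of $F$, put
\[\Lambda(s,\pi\otimes\rho)=\prod_vL\bigl(s,\rec(\pi^u_v)\otimes\rho|_{W_{F_v}}\bigr),\]
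the product being over all places, and define $\varepsilon(s,\pi\otimes\rho)$ in the same way. For an elliptic curve $E$ and a prime $v$ of good reduction, write $a_v=2\sqrt{q_v}\cos\theta_v$ with $\theta_v\in[0,\pi]$.

\begin{thm}
Let $F$ be any number field and $\pi$ a cohomological cuspidal representation of $\GL_n(\A_F)$, with $n\geq2$. Let $K/F$ be a Galois extension such that every prime factor of $[K:F]$ is good for $\pi$, and let $\rho$ be a representation of $\Gal(K/F)$. Then $\Lambda(s,\pi\otimes\rho)$ is meromorphic on $\C$, has no zeros or poles on $\Re s\geq1$, and satisfies
\[\Lambda(s,\pi\otimes\rho)=\varepsilon(s,\pi\otimes\rho)\,\Lambda(1-s,\pi^\vee\otimes\rho^\vee).\]
It is entire if $\rho$ is monomial.
\end{thm}

\begin{thm}
Let $E$ be an elliptic curve without CM over a totally real or CM field $F$. Let $K/F$ be a Galois extension with solvable group $G$, and let $C\subseteq G$ be a conjugacy class of elements of odd order. Then for every interval $I\subseteq[0,\pi]$, the primes $v$ with $\Frob_v\in C$ and $\theta_v\in I$ have natural density
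\[\frac{|C|}{|G|}\cdot\frac2\pi\int_I\sin^2\theta\,d\theta.\]
\end{thm}

In particular, $\theta_v$ is independent of the Frobenius class in every Galois extension of $F$ of odd degree.

Both proofs use the following fact. If $\Pi$ is a unitary cuspidal representation of $\GL_n$ with $n\geq2$, then its completed $L$-function is entire and satisfies the functional equation \cite{GJ}, and it does not vanish on $\Re s\geq1$ \cite{JS1}.

\subsection{Artin twists}

\begin{proof}[Proof of Theorem 4.1]
The group $G=\Gal(K/F)$ has odd order, so it is solvable \cite{FT}. If a cuspidal representation of $\GL_n$ is isomorphic to its twist by a character of prime order $m$, then comparing central characters shows that $m\mid n$. All primes dividing $|G|$ exceed $n$, so $\pi_K$ is cuspidal by Theorem 2.5(1). By Theorem 3.7, $\pi$ has a cuspidal base change $\pi_L$ to every field $L$ between $F$ and $K$.

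By Brauer's theorem, $\rho=\sum_ic_i\Ind_{H_i}^G\psi_i$ with integers $c_i$ and characters $\psi_i$ of subgroups $H_i$. Let $L_i=K^{H_i}$. Local $L$-factors are invariant under induction, and base change is compatible with $\rec$ at every place, so
\[\Lambda(s,\pi\otimes\rho)=\prod_i\Lambda(s,\pi_{L_i}\otimes\psi_i)^{c_i}.\]
The same identity holds for the duals and for the global $\varepsilon$-factors. Each function $\Lambda(s,\pi_{L_i}\otimes\psi_i)$ is the completed $L$-function of a unitary cuspidal representation of $\GL_n$, which gives the first three assertions. If $\rho$ is monomial, we may take a single factor with exponent $1$.
\end{proof}

\subsection{Sato-Tate in Chebotarev classes}

For Theorem 4.2 we need every symmetric power of $E$, and a fixed prime $m$ is good for only finitely many of them. We therefore replace Lemma 3.3 by an argument using the fields generated by the Frobenius eigenvalues. Let $\alpha_w,\beta_w$ be the roots of $T^2-a_wT+q_w$. We say that $\Sym^kE$ is \emph{cuspidal over $L$} if some regular cuspidal representation of $\GL_{k+1}(\A_L)$ has Satake parameters $\alpha_w^{k-j}\beta_w^j$, $0\leq j\leq k$, at almost all $w$. We quote two more results.

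\begin{thm}[{\cite[Theorem 3 and the remark following it]{CR}}]
Theorem 2.5(2) holds for cyclic extensions of any degree $m$.
\end{thm}

\begin{thm}[{\cite[Section 7.1 and Proposition 6.5.13]{ACC}}]
Let $E$ be an elliptic curve without CM over a totally real or CM field $F$, and let $k\geq1$. There is a finite Galois extension $F'/F$, with $F'$ a CM field, such that $\Sym^kE$ is cuspidal over every intermediate field $F_1$ with $F'/F_1$ solvable.
\end{thm}

\begin{prop}
Let $E$ be an elliptic curve without CM over any number field $L$, and let $K/L$ be cyclic of odd degree $m$. Suppose that $\Sym^kE$ is cuspidal over $K$. Then there is a regular cuspidal representation $\Pi$ over $L$ whose Satake parameters have absolute value $q_w^{k/2}$ at almost all $w$, and are equal to $\{\alpha_w^{k-j}\beta_w^j\}_{0\leq j\leq k}$ on a set of primes of density one.
\end{prop}

\begin{proof}
Let $\Sigma$ be the given representation over $K$. It is Galois invariant, so by Theorem 4.3 it is the base change of a cuspidal $\Pi$, which is regular. At almost every $w$, the Satake parameters of $\Pi$ are
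\[\zeta_j\,\alpha_w^{k-j}\beta_w^j,\qquad 0\leq j\leq k,\]
for some $\zeta_j\in\mu_m$ depending on $w$. In particular they have absolute value $q_w^{k/2}$.

Put $\Pi^*=\Pi^\vee\otimes|\det|^{-k}$. Its Satake parameters are obtained from those of $\Pi$ by $x\mapsto q_w^k/x$, so its base change is also $\Sigma$. Hence $\Pi^*\simeq\Pi\otimes\eta$ for a character $\eta$ of $\Gal(K/L)$. As $m$ is odd, $\eta=\eta_1^2$ for another such character. After replacing $\Pi$ by $\Pi\otimes\eta_1$, we have $\Pi^*\simeq\Pi$.

Let $M'=\Q(\Pi)(\mu_m)$, a number field by Theorem 2.6. Consider a prime $w$ as above such that
\begin{equation}\label{generic}
\alpha_w/\beta_w\text{ is not a root of unity}\quad\text{and}\quad\alpha_w\notin M'.
\end{equation}
By the first condition, the numbers $\alpha_w^{k-j}\beta_w^j$ are distinct modulo roots of unity. The invariance of the Satake parameters under $x\mapsto q_w^k/x$ therefore gives $\zeta_{k-j}=\zeta_j^{-1}$. By the second condition, some $\tau\in\Aut(\C/M')$ exchanges $\alpha_w$ and $\beta_w$. It fixes $\Pi$ and each $\zeta_j$, so $\zeta_{k-j}=\zeta_j$. Thus $\zeta_j^2=1$, and $\zeta_j=1$ because $m$ is odd.

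It remains to show that \eqref{generic} holds with density one. By \cite{Se2}, the Galois action on the torsion of $E$ has open image in $\GL_2(\widehat{\mathbb Z})$.

If $\alpha_w/\beta_w$ is a root of unity, then $a_w^2/q_w\in\{0,1,2,3,4\}$. This condition defines a closed subset of measure zero in the $\ell$-adic image, so it has density zero by Chebotarev's theorem.

If $\alpha_w\in M'$, then $T^2-a_wT+q_w$ has a root modulo every prime $\ell$ that splits completely in $M'$. The proportion of $\GL_2(\F_\ell)$ with irreducible characteristic polynomial is $\ell/(2\ell+2)\geq1/3$. For any $t$ sufficiently large split primes $\ell$, the Galois group surjects onto the product of the groups $\GL_2(\F_\ell)$. So the primes with $\alpha_w\in M'$ have upper density at most $(2/3)^t$, for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem 4.2]
Let $\chi_k(\theta)=\sin((k+1)\theta)/\sin\theta$. These functions span a dense subspace of $C[0,\pi]$, and for $k\geq1$ they have mean zero under the Sato-Tate measure. By Chebotarev's theorem, it is enough to prove that for each $k\geq1$,
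\begin{equation}\label{goal}
\sum_{q_v\leq x,\ \Frob_v\in C}\chi_k(\theta_v)=o(x/\log x).
\end{equation}
Fix $k$. For a finite extension $L/F$ and a finite order Hecke character $\psi$ of $L$, put
\[S(L,\psi)=\sum_{q_w\leq x}\chi_k(\theta_w)\psi(w),\]
omitting the finitely many ramified primes. The value of an induced character at $\Frob_v$ is the sum of the values of the inducing character at the primes of residue degree one above $v$. At such primes $\theta_w=\theta_v$, and the primes of higher degree contribute $O(\sqrt x)$ to $S(L,\psi)$.

Choose $g\in C$ and let $L=K^{\langle g\rangle}$. The indicator function of $C$ is a multiple of the function induced from the indicator of $\{g\}$ on $\langle g\rangle$. So it is a linear combination of characters induced from $\langle g\rangle$, and \eqref{goal} follows if $S(L,\psi)=o(x/\log x)$ for all $\psi$.

Take $F'$ from Theorem 4.4. By Artin's induction theorem, the trivial character of $\Gal(LF'/L)$ is a rational combination $\sum_ic_i\Ind\xi_i$ of characters $\xi_i$ of cyclic subgroups $H_i$. View $H_i$ as a subgroup of $\Gal(F'/F)$, and let $F_i\subseteq F'$ be its fixed field. Its fixed field in $LF'$ is then $L_i=LF_i$, and
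\[S(L,\psi)=\sum_ic_i\,S(L_i,\psi_i)+O(\sqrt x),\qquad\psi_i=\xi_i\cdot(\psi\circ N_{L_i/L}).\]

By Theorem 4.4, $\Sym^kE$ is cuspidal over $F_i$. The extension $KF_i/F_i$ is Galois and solvable, so we may base change to $KF_i$ by Theorem 2.5(1). The representation stays cuspidal at each step. Indeed, a nontrivial self-twist would give, by Chebotarev's theorem, a nontrivial self-twist of the $k$-th symmetric power of the Tate module, which is impossible because that representation is absolutely irreducible on every open subgroup. So $\Sym^kE$ is cuspidal over $KF_i$.

The extension $KF_i/L_i$ is cyclic of degree dividing the order of $g$, which is odd. Let $\Pi$ be the representation over $L_i$ given by Proposition 4.5. Almost all Satake parameters of $\Pi^u\otimes\psi_i$ have absolute value $1$, and its partial $L$-function has no zeros or poles on $\Re s\geq1$. The Tauberian argument of \cite[Appendix to Chapter I]{Se1} shows that the sum of its traces over the primes with $q_w\leq x$ is $o(x/\log x)$. These traces are bounded, and they equal $\chi_k(\theta_w)\psi_i(w)$ outside a set of density zero. Hence $S(L_i,\psi_i)=o(x/\log x)$ for each $i$, which proves \eqref{goal}.
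\end{proof}

\section{Appendix}

Theorem 3.6 uses only two facts about the parameters at an inert prime: their $m$-th powers and their field of rationality. We show here that these facts cannot give a better range of primes. The examples limit the argument; they are not counterexamples to Conjecture 2.2.

Suppose that $m$ is not good, so that $d=[M(\mu_m):M]\leq n$. Let $A$ consist of $n$ copies of $1$. Let $B$ consist of the $d$ conjugates over $M$ of a primitive $m$-th root of unity, together with $n-d$ copies of $1$. Both multisets are stable under $\Gal(\overline M/M)$ and they have the same $m$-th powers, but $A\neq B$. So the conclusion of Lemma 3.3 holds for $(M,n,m)$ if and only if $m$ is good.

When $M=\Q$ and $m$ is odd, both $A$ and $B$ have product $1$, are stable under inversion, and lie on the unit circle. Thus knowing the central character, self-duality and temperedness would not separate them either.

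The failure already occurs for the Frobenius polynomials of ordinary elliptic curves, at both of the primes that are not good for $(\Q,2)$. For $m=2$, the roots of $T^2-aT+q$ and of $T^2+aT+q$ have the same squares. For $m=3$, consider
\[T^2-T+7\qquad\text{and}\qquad T^2+5T+7.\]
In each case the cubes of the roots are the roots of $T^2+20T+343$. Here the eigenvalues lie in $\Q(\mu_3)$, so a prime with either polynomial belongs to the set of density zero discarded in Proposition 4.5. To treat such primes, and to treat even degrees at all, one needs a further global input.

\end{document}
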